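\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Tannaka groupoids and matrix coefficients]
{The exact sequence of Tannaka groupoids and matrix coefficients}
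\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a fibration of connected manifolds has a section. In a
representation of the fundamental group of the total space, a vector fixed
by the group of the base generates the same subspace under the group of the
fiber as under the whole group. The analogous statement for flat algebraic
connections can be proved in a few lines.

We apply it to the identity matrix, and obtain the theorem of Esnault and
Hai that the Tannaka groupoids of relative connections, of absolute
connections and of connections on the base field form an exact sequence. No
Tannakian exactness criterion is needed. We also give short proofs of their
comparison of cohomology in degrees $0$ and $1$, now in any transcendence
degree, and of their description of the Gau{\ss}-Manin connection.
\end{abstract}
\maketitle

\section{Introduction}

Let $k\subset K$ be fields of characteristic $0$ such that $k$ is the kernel
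of $d:K\to\Omega^1_{K/k}$, and let $f:X\to\Spec K$ be a smooth,
geometrically connected variety with a point $x\in X(K)$. Vector bundles
with a flat connection on $X/K$, on $X/k$ and on $K/k$ form Tannaka
categories $\sC(X/K)$, $\sC(X/k)$ and $\sC(K/k)$. The first is dual to a
group scheme $G(X/K)$ over $K$, the other two to groupoid schemes $G(X/k)$
and $G(K/k)$ acting on $\Spec K$. The main theorem of Esnault and Hai
\cite{EH}, Theorem 5.11, states that
\begin{equation}\label{seq}
G(X/K)\xrightarrow{\ q\ }G(X/k)\xrightarrow{\ p\ }G(K/k)\to 1
\end{equation}
is exact: $p$ is surjective, and its kernel $L$, a group scheme over $K$, is
the image of $q$. If $K/k$ has transcendence degree $\le1$ and $V$ is the
fiber at $x$ of an object $\sV$ of $\sC(X/k)$, they deduce that the maps
\begin{equation}\label{comp}
H^i(L,V)\to H^i(G(X/K),V)\to H^i_{DR}(X/K,\sV)
\end{equation}
are bijective for $i=0,1$ (\cite{EH}, Theorem 5.12 and Proposition 2.2). The
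Gau{\ss}-Manin connection then becomes an action of $G(K/k)$ on group
cohomology (\cite{EH}, Proposition 6.1).

The proof of exactness in \cite{EH} compares the representation categories
of $L$ and of the image of $q$. The first is determined by means of the
exactness of induction from a normal subgroup. To see that the second is no
larger, one needs a theorem of Deligne: a relative subconnection of an
absolute connection is also a quotient of one. This is proved with isotypical
components in rank one and exterior powers in general. The method became the
exactness criterion of Esnault, Hai and Sun \cite{EHS}, Theorem A.1, and
D'Addezio and Esnault \cite{DE}, Appendix A, restated its hardest condition
in terms of observable subgroups and objects of rank one. Dos Santos
\cite{dS} treated smooth projective families with another criterion, which
concerns fixed points in projective spaces and leads to stratified schemes.
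Both criteria are discussed by Lazda and P\'al \cite{LP}, Section 2.

We show directly that a function on $L$ which vanishes on $G(X/K)$ is zero.
The only geometric input is Lemma \ref{key}: in an absolute connection, a
vector which is flat along the section $x$ generates a relative
subconnection which is in fact absolute. We apply this to
\begin{equation}\label{idvec}
\id_V\in\sHom(f^*x^*\sV,\sV)|_x .
\end{equation}
A point of $L$ sends this vector to its own matrix on $V$. So every linear
equation satisfied by the matrices of $G(X/K)$ is satisfied by those of $L$.
Since every function on $L$ is linear in some such matrix, \eqref{seq} is
exact (Theorem \ref{main}). The argument uses nothing beyond Tannaka duality
and the definition of flatness. Deligne's theorem and the description of the
representations of $L$ now come out as consequences (Corollary \ref{deligne}).

The last two sections treat cohomology, again with the help of $x$. We embed
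$\sV$ in its formal completion at $x$, which has no higher de Rham
cohomology. This shows that the maps \eqref{comp} are bijective for $i=0,1$,
whatever the transcendence degree of $K/k$ (Theorem \ref{h1}). Then we
identify the Gau{\ss}-Manin connection with the action by conjugation, by
shifting degrees (Theorem \ref{gm}).

\medskip
\noindent{\it Sources of the ideas.} The second fundamental form in Lemma
\ref{key}, and the fact that it is a morphism of relative connections, come
from the proof of Deligne's theorem in \cite{EH}, Theorem 5.10. What we add
is the choice of the subbundle to which it is applied, and the passage to
functions. The vector \eqref{idvec} is the usual initial value of a
fundamental solution matrix. Realizing all classes in $H^1_{DR}$ by one
absolute extension is the method of \cite{EH}, Section 4; see also
\cite{DE}. Using a section to rigidify such an extension is familiar from
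the logarithm sheaf and from relative unipotent fundamental groups; see for
instance \cite{Sch} and \cite{La}.

\section{The categories of flat connections}

The assumptions on $k$, $K$, $X$ and $x$ are those of the Introduction. The
transcendence degree of $K/k$ may be infinite, and $X$ need not be proper.
We call the objects of $\sC(X/K)$ relative connections and those of
$\sC(X/k)$ absolute connections. They are locally free of finite rank. We
denote them by script letters $\sV,\sM,\dots$ and their fibers at $x$ by
$V,M,\dots$. An absolute connection $\sV$ induces a relative one, $\sV/K$.
The objects of $\sC(K/k)$ are finite dimensional $K$-vector spaces with a
flat connection over $k$. Pull-back gives tensor functors
\[
\sC(K/k)\xrightarrow{f^*}\sC(X/k)\xrightarrow{x^*}\sC(K/k),
\qquad x^*f^*=\id .
\]

By Tannaka duality (\cite{DM}, Theorem 2.11), the fiber at $x$ is an
equivalence of $\sC(X/K)$ with the category $\Rep_f(G(X/K))$ of finite
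dimensional representations. In particular, subbundles stable under a
relative connection correspond to subrepresentations of its fiber.

The groupoids are recalled in the Appendix. The functor $f^*$ induces $p$,
and $x^*$ induces a section $\sigma$ of $p$. For a $K$-algebra $R$, a point
$g\in L(R)$ is a family
\[
g_{\sV}\in GL(V\otimes_KR),\qquad \sV\in\sC(X/k),
\]
which is compatible with morphisms and tensor products, and is the identity
on all objects $f^*P$, $P\in\sC(K/k)$. The homomorphism $q$ is given by
$q(h)_{\sV}=h_{\sV/K}$. It takes values in $L$, because $(f^*P)/K$ is a
trivial connection.

\begin{lem}\label{coef}
Every function in $\sO(L)$ is a matrix coefficient
$g\mapsto\lambda(g_{\sV})$, for some $\sV\in\sC(X/k)$ and some linear form
$\lambda$ on $\End_K(V)$.
\end{lem}
\begin{proof}
The conditions above define $L$ as a closed subscheme of
$\prod_{\sV}GL(V)$. So $\sO(L)$ is generated as an algebra by the matrix
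coefficients and the functions $\det(g_{\sV})^{-1}$, which are coefficients
of $\det\sV^\vee$. A sum of coefficients is a coefficient of the direct sum,
and a product is a coefficient of the tensor product.
\end{proof}

We shall write connections in coordinates. Fix a transcendence basis $(s_j)$
of $K/k$, so that the $ds_j$ form a basis of $\Omega^1_{K/k}$. As $X/K$ is
smooth, the sequence
\begin{equation}\label{omega}
0\to\bigoplus_j\sO_X\,ds_j\to\Omega^1_{X/k}\to\Omega^1_{X/K}\to0
\end{equation}
is exact and locally split. By a chart we mean an open subset of $X$ with
\'etale coordinates $t_1,\dots,t_n$ over $K$. On a chart, a connection over
$k$ has the form
\begin{equation}\label{chart}
\nabla m=\sum_jds_j\otimes S_jm+\sum_idt_i\otimes T_im,
\end{equation}
with finitely many nonzero terms for each $m$. It is flat if and only if the
operators $S_j$, $T_i$ all commute. The $T_i$ give the relative connection.
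If the chart is centered at $x$, that is if all $t_i(x)=0$, then
$x^*dt_i=0$, and so
\begin{equation}\label{pull}
(x^*\nabla)(m(x))=\sum_jds_j\otimes(S_jm)(x).
\end{equation}

\section{The exact sequence}

The assumptions and the notation are those of Section 2.

\begin{lem}\label{key}
Let $(\sM,\nabla)$ be an absolute connection, and let $v\in M$ satisfy
$(x^*\nabla)(v)=0$. Let $\sN\subset\sM/K$ be the smallest relative
subconnection whose fiber contains $v$. Then $\sN$ is stable under $\nabla$.
\end{lem}
\begin{proof}
The map $\sN\to\Omega^1_{X/k}\otimes(\sM/\sN)$ induced by $\nabla$ is
$\sO_X$-linear, and it becomes zero in $\Omega^1_{X/K}\otimes(\sM/\sN)$. By
\eqref{omega}, it is of the form $\sum_jds_j\otimes\beta_j$ with
$\sO_X$-linear maps
\[
\beta_j:\sN\to\sM/\sN .
\]
On a chart, $\beta_j(m)$ is the class of $S_jm$. Since $S_j$ commutes with
the $T_i$, the map $\beta_j$ is a morphism in $\sC(X/K)$. By \eqref{pull},
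its fiber at $x$ kills $v$. Thus $\Ker\beta_j$ is a relative subconnection
whose fiber contains $v$, and the minimality of $\sN$ gives $\beta_j=0$.
\end{proof}

\begin{thm}[Esnault--Hai]\label{main}
The sequence \eqref{seq} is exact: $p$ is surjective, and the
scheme-theoretic image of $q$ is $L$.
\end{thm}
\begin{proof}
The homomorphism $p$ has the section $\sigma$. It remains to show that
$q^*:\sO(L)\to\sO(G(X/K))$ is injective. Let $q^*\varphi=0$, and write
$\varphi(g)=\lambda(g_{\sV})$ as in Lemma \ref{coef}. Set
\[
\sM=\sHom(f^*x^*\sV,\sV),\qquad v=\id_V\in M=\End_K(V).
\]
The connection $x^*\sM$ is $\sHom(x^*\sV,x^*\sV)$, so $v$ is flat for it.
Since $L$ acts trivially on the fiber of $f^*x^*\sV$, one has
$g_{\sM}v=g_{\sV}$, hence
\begin{equation}\label{orbit}
\varphi(g)=\lambda(g_{\sM}v)\qquad\text{for all $R$ and all }g\in L(R).
\end{equation}
Let $N\subset M$ be the $G(X/K)$-subrepresentation generated by $v$. The map
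\[
M\to\sO(G(X/K)),\qquad m\mapsto\big(h\mapsto\lambda(hm)\big),
\]
is equivariant for right translation and sends $v$ to $q^*\varphi=0$. So it
kills $N$, and taking $h=1$ we find $\lambda(N)=0$. By Lemma \ref{key}, $N$
is the fiber of an absolute subconnection of $\sM$, so it is stable under
$L$. Therefore $g_{\sM}v\in N\otimes_KR$ in \eqref{orbit}, and $\varphi=0$.
\end{proof}

This completes the proof of the main theorem. We turn to its consequences.
An inclusion of commutative Hopf algebras over a field is faithfully flat
(\cite{Wa}, Theorem 14.1). So $q:G(X/K)\to L$ is faithfully flat, and it
identifies $\Rep_f(L)$ with a full subcategory of $\sC(X/K)$ closed under
subquotients (\cite{DM}, Proposition 2.21).

\begin{lem}\label{regular}
The left regular representation of $L$ on $\sO(L)$ extends to a
representation of $G(X/k)$ which fixes the function $1$.
\end{lem}
\begin{proof}
An arrow $g:a\to b$ of $G(X/k)$ defines an isomorphism of schemes
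\[
a^*L\to b^*L,\qquad l\mapsto g\circ l\circ\sigma(p(g))^{-1}.
\]
This is compatible with composition and base change, and it is left
translation if $g$ lies in $L$. Take the induced action on functions.
\end{proof}

One recovers \cite{EH}, Theorem 5.8, and Deligne's theorem, \cite{EH},
Theorem 5.10.

\begin{cor}\label{deligne}
For a relative connection $\sE$, the following are equivalent:
\begin{itemize}
\item[(i)] $G(X/K)$ acts on $E$ through $L$;
\item[(ii)] $\sE$ is a subobject of $\sV/K$ for some $\sV\in\sC(X/k)$;
\item[(iii)] $\sE$ is a quotient of $\sV/K$ for some $\sV\in\sC(X/k)$.
\end{itemize}
\end{cor}
\begin{proof}
Each of (ii), (iii) implies (i), as $\Rep_f(L)$ is closed under
subquotients. If (i) holds, $E$ embeds $L$-equivariantly in
$\sO(L)^{\dim E}$. By Lemma \ref{regular} and the Appendix, this space is a
filtered union of finite dimensional representations of $G(X/k)$, and one of
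them contains $E$. This gives (ii), and (ii) for $\sE^\vee$ gives (iii).
\end{proof}

\section{The formal completion and the first cohomology}

We keep the assumptions of Section 2. For a quasi-coherent sheaf $\sF$ with
a flat connection, over $K$ or over $k$, we abbreviate
\[
H^i_{DR}(\sF)=H^i_{DR}(X/K,\sF)
={\mathbb H}^i(X,\Omega^\bullet_{X/K}\otimes\sF).
\]
As in \cite{EH}, we use that these spaces have finite dimension when $\sF$
is coherent. This is a case of the preservation of holonomicity by direct
images, \cite{HTT}, Theorem 3.2.3. (One reduces to affine $X$ by
Mayer--Vietoris, and to $K={\mathbb C}$ by descent to a finitely generated
field and base change.)

We recall the maps \eqref{comp}. By passage to direct limits, Tannaka
duality attaches to every representation $V$ of $G(X/K)$ a quasi-coherent
sheaf $\sV$ with a flat connection over $K$. This functor is exact, and
evaluation at $x$ identifies $H^0_{DR}(\sV)$ with $V^{G(X/K)}$. Group
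cohomology is the derived functor of invariants. Hence the maps
$V^L\to V^{G(X/K)}\cong H^0_{DR}(\sV)$ extend uniquely to natural maps
\eqref{comp} compatible with connecting homomorphisms.

The next lemma is the standard construction of the Gau{\ss}-Manin connection
in degree $0$.

\begin{lem}\label{h0}
Let $\sF$ be quasi-coherent with a flat connection $\nabla$ over $k$. Then
$\nabla$ induces a flat connection on the $K$-vector space
$P=H^0_{DR}(\sF)$, and $f^*P\to\sF$ respects the connections.
\end{lem}
\begin{proof}
For $u\in P$, \eqref{omega} gives $\nabla u=\sum_jds_j\otimes u_j$, a finite
sum with $u_j\in\Gamma(X,\sF)$. On every chart, $u_j=S_ju$. As the $S_j$ and
$T_i$ commute, the $u_j$ lie in $P$, and the operators $u\mapsto u_j$
commute.
\end{proof}

Choose a chart centered at $x$, so that
$\widehat{\sO}_{X,x}=K[[t_1,\dots,t_n]]$. The derivations
$\partial/\partial s_j$ of $\sO_{X,x}$ kill the $t_i$, so they extend
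continuously to this ring, where they act on the coefficients. Let
\[
A=\{a\in K[[t_1,\dots,t_n]]:\ \partial a/\partial s_j=0
\text{ for all but finitely many }j\}.
\]
This ring contains $\sO_{X,x}$, and it is all of $\widehat{\sO}_{X,x}$ if the
transcendence degree is finite. Formula \eqref{chart}, with
$S_j=\partial/\partial s_j$ and $T_i=\partial/\partial t_i$, defines a flat
connection on the $\sO_{X,x}$-module $A$. Let $\sA$ be its direct image
under the affine morphism $\Spec\sO_{X,x}\to X$. For $\sV\in\sC(X/k)$, set
\[
\widehat\sV=\sV\otimes_{\sO_X}\sA .
\]
This is a quasi-coherent sheaf with a flat connection over $k$. As $X$ is
integral, it contains $\sV$.

\begin{lem}\label{poincare}
One has $H^0_{DR}(\widehat\sV)\cong V$, and $H^i_{DR}(\widehat\sV)=0$ for
$i>0$.
\end{lem}
\begin{proof}
Since $\Spec\sO_{X,x}$ is affine, these groups are computed by the relative
de Rham complex of the free $A$-module $\sV\otimes A$. Choose a basis of
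$\sV$ near $x$, and let $B_i$ be the matrix of $T_i$. By flatness, the system
\[
\partial Y/\partial t_i=-B_iY,\qquad Y(0)=1,
\]
has a unique solution in formal power series (\cite{Ka}, Proposition 8.9).
It is defined over the field generated by the Taylor coefficients of the
$B_i$, on which almost all $\partial/\partial s_j$ vanish. So $Y$ and
$Y^{-1}$ have entries in $A$. The complex is therefore the tensor product of
$V$ with the relative de Rham complex of $A$. The latter is a resolution of
$K$, by termwise integration.
\end{proof}

\begin{prop}\label{univ}
For every $\sV\in\sC(X/k)$, there are $P\in\sC(K/k)$ and an extension
\begin{equation}\label{ext}
0\to\sV\to\sW\to f^*P\to0
\end{equation}
in $\sC(X/k)$ whose connecting homomorphism $P\to H^1_{DR}(\sV)$ is
surjective.
\end{prop}
\begin{proof}
Set $\sQ=\widehat\sV/\sV$ and $P=H^0_{DR}(\sQ)$. Lemma \ref{poincare} gives
an exact sequence
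\begin{equation}\label{P}
V\to P\to H^1_{DR}(\sV)\to0 .
\end{equation}
So $P$ has finite dimension, and by Lemma \ref{h0} it is an object of
$\sC(K/k)$. Define \eqref{ext} as the pull-back of
$0\to\sV\to\widehat\sV\to\sQ\to0$ along $f^*P\to\sQ$. Then $\sW$ has a flat
connection over $k$, and it is a vector bundle, being an extension of two
vector bundles. The connecting homomorphism is the surjection in \eqref{P}.
\end{proof}

\begin{thm}\label{h1}
For every $\sV\in\sC(X/k)$ and $i=0,1$, both maps
\[
H^i(L,V)\to H^i(G(X/K),V)\to H^i_{DR}(\sV)
\]
are isomorphisms.
\end{thm}
\begin{proof}
By Theorem \ref{main}, $L$ and $G(X/K)$ have the same invariants in any
representation of $L$. This settles $i=0$.

Let $\Gamma$ be either of the two groups. A class in $H^1(\Gamma,V)$ is the
image of $1$ under the connecting homomorphism of an extension
$0\to V\to E\to K\to0$ of representations of $\Gamma$. If the class dies in
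$H^1_{DR}(\sV)$, then $1$ lifts to $H^0_{DR}(\sE)=E^\Gamma$, and the class is
zero. So $H^1(\Gamma,V)\to H^1_{DR}(\sV)$ is injective. Next, the fiber of
\eqref{ext} is an extension of representations of $\Gamma$, with trivial
action on $P$. Hence the surjection $P\to H^1_{DR}(\sV)$ factors through
$H^1(\Gamma,V)$. Thus $H^1(\Gamma,V)\to H^1_{DR}(\sV)$ is bijective for both
groups.
\end{proof}

\begin{rmk}
The extension used in \cite{EH}, Theorem 4.2, has quotient
$f^*H^1_{DR}(\sV)$. The bound on the transcendence degree serves there to
make its connection flat (\cite{EH}, Remark 4.8). Our $P$ is larger in
general: it is an extension of $H^1_{DR}(\sV)$ by $V/V^L$. In return, $\sW$
inherits its flatness from $\widehat\sV$.
\end{rmk}

\section{The Gau{\ss}-Manin connection as conjugation}

In this section $V$ is a representation of $G(X/k)$, possibly of infinite
dimension. By passage to direct limits, it corresponds to a quasi-coherent
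sheaf $\sV$ with a flat connection over $k$. The spaces $H^i_{DR}(\sV)$ carry
the Gau{\ss}-Manin connection (\cite{Ka}, Section 3). It is functorial, it
commutes with connecting homomorphisms, and for $i=0$ it is the connection
of Lemma \ref{h0}.

On the other side, $H^i(L,V)$ is the cohomology of the Hochschild complex
$V\otimes_K\sO(L)^{\otimes\bullet}$ (\cite{Jan}, I, 4.14--4.16). The
groupoid $G(X/k)$ acts on this complex through its action on $V$ and by
conjugation on $L$. So it acts on $H^i(L,V)$, and connecting homomorphisms
are equivariant. If $L$ acts trivially, an arrow $g$ acts as $\sigma(p(g))$
does. One then has a representation of $G(K/k)$, hence a connection on
$H^i(L,V)$.

\begin{thm}\label{gm}
For all $i\ge0$, the group $L$ acts trivially on $H^i(L,V)$, and the map
$c^i:H^i(L,V)\to H^i_{DR}(\sV)$ is compatible with the resulting connection
and the Gau{\ss}-Manin connection. For $\sV\in\sC(X/k)$ and $i=0,1$, it is
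an isomorphism in $\sC(K/k)$.
\end{thm}
\begin{proof}
The groupoid $G(K/k)$ acts on $V^L$ through $\sigma$, so $V^L$ is a
subconnection of $x^*\sV$. The inverse of $c^0$ is evaluation at $x$. It is
obtained by applying $x^*$ to the morphism $f^*H^0_{DR}(\sV)\to\sV$ of Lemma
\ref{h0}, so it respects the connections.

Let $i>0$. Give $\sO(L)$ the action of Lemma \ref{regular}, and consider the
exact sequence of representations of $G(X/k)$
\begin{equation}\label{efface}
0\to V\xrightarrow{v\mapsto v\otimes1}V\otimes_K\sO(L)\to V'\to0 .
\end{equation}
A tensor product with the regular representation of $L$ has no higher
cohomology (\cite{Jan}, I, 4.7). So the upper connecting homomorphism in the
commutative square
\[
\begin{CD}
H^{i-1}(L,V')@>>>H^i(L,V)\\
@V{c^{i-1}}VV@VV{c^i}V\\
H^{i-1}_{DR}(\sV')@>>>H^i_{DR}(\sV)
\end{CD}
\]
is surjective. The first two assertions follow by induction on $i$. The last
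one then follows from Theorem \ref{h1}.
\end{proof}

\begin{rmk}
By \eqref{efface}, the functors $H^i(L,-)$, $i>0$, are effaceable on the
representations of $G(X/k)$. They are therefore the derived functors of
$V\mapsto V^L$ on that category. So the action above is the one defined in
\cite{EH}, Section 6, and we have recovered \cite{EH}, Proposition 6.1.
\end{rmk}

\appendix
\section{Conventions on groupoids}

We collect what is used from \cite{De}, Sections 1 and 3.

\subsection{Tannaka groupoids}
Let $\sC$ be $\sC(X/k)$ or $\sC(K/k)$, with its fiber functor $\omega$ to
$K$-vector spaces. For a $k$-scheme $T$, consider the groupoid whose objects
are the $k$-morphisms $a:T\to\Spec K$, and whose arrows $a\to b$ are the
isomorphisms of tensor functors $a^*\omega\to b^*\omega$. The arrows are
represented by an affine scheme $G$, faithfully flat over
$\Spec K\times_k\Spec K$. This is $G(X/k)$ or $G(K/k)$.

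\subsection{Representations}
A representation of $G$ is a $K$-vector space $V$ with an isomorphism
$a^*V\to b^*V$ for each arrow $a\to b$, compatibly with composition and base
change. The functor $\omega$ is an equivalence of $\sC$ with the category of
finite dimensional representations (\cite{De}, Th\'eor\`eme 1.12). Every
representation is the filtered union of its finite dimensional
subrepresentations (\cite{De}, Section 3).

\subsection{The kernel}
The homomorphism $p$ restricts an arrow to the objects $f^*P$. Its kernel
$L$ consists of the arrows sent to an identity. Such an arrow has the same
source and target, so $L$ is a group scheme over $K$, with the points
described in Section 2. Every arrow of $G(X/k)$ is uniquely of the form
$l\circ\sigma(\gamma)$ with $l$ in $L$ and $\gamma$ in $G(K/k)$. Thus $p$ is
a base change of $L\to\Spec K$, and in particular it is faithfully flat.

\begin{thebibliography}{EHS}

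\bibitem[DE]{DE} M. D'Addezio, H. Esnault, \emph{On the universal extensions
in Tannakian categories}, arXiv:2009.14170.

\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tannakiennes}, in: The
Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990, 111--195.

\bibitem[DM]{DM} P. Deligne, J. S. Milne, \emph{Tannakian categories}, in:
Lecture Notes in Math. 900, Springer, 1982, 101--228.

\bibitem[dS]{dS} J. P. dos Santos, \emph{The homotopy exact sequence for the
fundamental group scheme and infinitesimal equivalence relations}, Algebr.
Geom. 2 (2015), 535--590.

\bibitem[EH]{EH} H. Esnault, P. H. Hai, \emph{The Gau{\ss}-Manin connection
and Tannaka duality}, Int. Math. Res. Not. 2006, Art. ID 93978. The
numbering used here is that of arXiv:math/0509111.

\bibitem[EHS]{EHS} H. Esnault, P. H. Hai, X. Sun, \emph{On Nori's
fundamental group scheme}, in: Progr. Math. 265, Birkh\"auser;
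arXiv:math/0605645.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-modules,
perverse sheaves, and representation theory}, Progr. Math. 236,
Birkh\"auser, 2008.

\bibitem[Ja]{Jan} J. C. Jantzen, \emph{Representations of algebraic groups},
2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ka]{Ka} N. M. Katz, \emph{Nilpotent connections and the monodromy
theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39
(1970), 175--232.

\bibitem[La]{La} C. Lazda, \emph{Relative fundamental groups and rational
points}, arXiv:1303.6484.

\bibitem[LP]{LP} C. Lazda, A. P\'al, \emph{A homotopy exact sequence for
overconvergent isocrystals}, arXiv:1704.07574.

\bibitem[Sch]{Sch} R. Scheider, \emph{The de Rham realization of the
elliptic polylogarithm in families}, arXiv:1408.3819.

\bibitem[Wa]{Wa} W. C. Waterhouse, \emph{Introduction to affine group
schemes}, Grad. Texts in Math. 66, Springer, 1979.

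\end{thebibliography}
\end{document}
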